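\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tv}{\mathrm{TV}\,}
\newcommand{\DX}{{\Delta x}}
\newcommand{\ee}{\mathrm{e}}

\title[A short proof of decay for the damped wave equation]
{A short proof of the decay of approximate solutions for the 1d damped
semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35B40, 35L20}

\begin{document}

\begin{abstract}
We consider a semilinear wave equation on an interval, with nonlinear and
space-dependent damping. Amadori, Aqel and Dal Santo proved that its
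well-balanced approximations converge exponentially in $L^\infty$ to the
stationary solution, up to an error of the order of the mesh size. We give a
short, self-contained proof of their theorem. The values of the diagonal
variables are arranged on a circle, where each time step is a stochastic matrix,
and the paths that reverse direction exactly once provide a Doeblin lower bound
after one unit of time. The argument works for every mesh size, gives a better
rate, and needs no restriction on the oscillation of the damping.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} damped wave equation, well-balanced scheme,
$L^\infty$ decay, Doeblin condition.

\section{Introduction}

This note is concerned with the large time behaviour of the system
\begin{equation}\label{system}
\begin{cases}
\partial_t\rho+\partial_x J=0,\\
\partial_t J+\partial_x\rho=-2k(x)g(J),
\end{cases}
\qquad x\in I=[0,1],\quad t\ge0,
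\end{equation}
supplemented by
\begin{equation}\label{data}
(\rho,J)(\cdot,0)=(\rho_0,J_0)\in BV(I),\qquad J(0,t)=J(1,t)=J_b\in\R .
\end{equation}
Throughout, $k$ is measurable and
\begin{equation}\label{hyp}
0<k_1\le k(x)\le k_2,\qquad g\in C^1(\R),\qquad g(0)=0,\qquad g'>0 .
\end{equation}
With $\rho=-\partial_xu$ and $J=\partial_tu$, \eqref{system} is the first order
form of the damped wave equation
$\partial_{tt}u-\partial_{xx}u+2k(x)g(\partial_tu)=0$. The expected limit as
$t\to\infty$ is the stationary solution
\begin{equation}\label{stationary}
\widetilde J=J_b,\qquad
\widetilde\rho(x)=\widetilde\rho(0)-2g(J_b)\,a(x),\qquad
a(x)=\int_0^xk(y)\,dy,
\end{equation}
where $\widetilde\rho(0)$ is fixed by $\int_I\widetilde\rho=\int_I\rho_0$.

Decay of exact solutions in $L^p$ norms has been studied by Haraux \cite{H09},
by Chitour, Marx and Prieur \cite{CMP}, and, for linear localized damping and
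$1<p<\infty$, by Chitour and Nguyen \cite{CN}. Amadori, Aqel and Dal Santo
\cite{AAD} obtained an $L^\infty$ estimate for the well-balanced approximations
of \cite{GT,AG}, uniformly in the mesh size $\DX=1/N$. Their proof follows the
vector of the wave sizes. It decomposes this vector, expands the $2N$-th power
of a sum of two non-commuting matrices to all orders, and sums the result by
means of Bessel functions. Continuing that approach, Amadori and Aqel \cite{AA}
showed that the range of the diagonal variables contracts in one unit of time
when the damping is linear, constant and below a threshold.

Here we follow the values of the diagonal variables instead of their jumps, and
we bound the iteration matrix from below instead of from above. For a lower
bound all the terms of the expansion can be discarded except the first order
one, and this term is exactly an average.

The passage from such a bound to a contraction is Doeblin's classical argument
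\cite{D}; see \cite{CCEY,EM} for its use in linear kinetic equations. Bounding a
transition probability from below by paths with few reversals is the idea used
by Diaconis, Holmes and Neal \cite{DHN} for a closely related walk on a cycle.
The link between such walks and the telegrapher's equation is described in
\cite{K} and is exploited in \cite{AAD}. Our contribution is to observe that the
nonlinear scheme, boundary conditions included, can be put in a form to which
these ideas apply directly.

For $N\ge2$ even, let $(\rho^\DX,J^\DX)$ be the approximate solution of
\cite[Section 3]{AAD}; its definition is given in full in
Section~\ref{sec:approx}. Let $D_J$ be any closed bounded interval which is
invariant for $J$, in the sense that it contains the values of $J^\DX$. Such an
interval can be chosen depending on the data only, see \eqref{DJ}. Set
\begin{equation}\label{d}
d_1=k_1\min_{D_J}g',\qquad d_2=k_2\max_{D_J}g',\qquad
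\theta=d_1\ee^{-d_2}\in(0,1/\ee],
\end{equation}
and
\[
K_1=\tv(\rho_0-\widetilde\rho)+\tv J_0,\qquad
K_2=\|\rho_0-\widetilde\rho\|_\infty+\|J_0-J_b\|_\infty .
\]

\begin{theorem}\label{main}
Assume \eqref{data} and \eqref{hyp}, and let
\[
E(t)=\max\bigl\{\|J^\DX(\cdot,t)-\widetilde J\|_\infty,\
\|\rho^\DX(\cdot,t)-\widetilde\rho\|_\infty\bigr\}.
\]
Then, for every even $N\ge2$ and every $t\ge0$,
\begin{equation}\label{decay}
E(t)\le K_1\DX+K_2(1-\theta)^{\lfloor t\rfloor}.
\end{equation}
In particular, if $\ee^{2d_2}-2d_2<\ee^{2d_1}$, then
\begin{equation}\label{decay-AAD}
E(t)\le K_1\DX+2K_2\,\ee^{-\hat C_3t},\qquad
\hat C_3=\tfrac12\bigl|\log C(d_1,d_2)\bigr|,
\end{equation}
where $C(d_1,d_2)=\ee^{-2d_1}(\ee^{2d_2}-2d_2)$.
\end{theorem}

\begin{remark}
\textbf{(i)} The second assertion is \cite[Theorem 1.1]{AAD}, with the same rate
and with explicit constants. The first one holds without any relation between
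$d_1$ and $d_2$. Where both apply, the rate $|\log(1-\theta)|$ is strictly larger
than $\hat C_3$, see \eqref{compare}.

\textbf{(ii)} As in \cite{AAD}, the uniform positivity of $k$ and of $g'$ on
$D_J$ is used in the proof. Localized or degenerate damping is not treated.
\end{remark}

Section~\ref{sec:prelim} solves the Riemann problem and
Section~\ref{sec:approx} defines the scheme. Section~\ref{sec:matrix} contains
the lower bound on the iteration matrix, from which Theorem~\ref{main} is
deduced in Section~\ref{sec:long}. No outside result is needed.

\section{Preliminaries}\label{sec:prelim}

We subtract the stationary solution and pass to diagonal variables $f^\pm$:
\begin{equation}\label{diag}
\rho=\widetilde\rho+f^++f^-,\qquad J=J_b+f^+-f^- .
\end{equation}
With $G(w)=g(J_b+w)-g(J_b)$, the problem becomes
\begin{equation}\label{kinetic}
\partial_tf^\pm\pm\partial_xf^\pm=\mp G(f^+-f^-)\,\partial_xa,
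\qquad f^+=f^-\ \text{ at }x=0,1,
\end{equation}
and the initial data $f_0^\pm$ satisfy $\int_I(f_0^++f_0^-)=0$.

In the Riemann problem for \eqref{kinetic}, the function $a$ has a single jump
$\delta>0$, and the data are constant states $(f^-_\ell,f^+_\ell)$ on its left
and $(f^-_r,f^+_r)$ on its right. Following \cite{AG}, the solution is made of
three waves. The wave of speed $-1$ changes only $f^-$ and the wave of speed
$+1$ changes only $f^+$, so the two intermediate states have the form
$(f^-_*,f^+_\ell)$ and $(f^-_r,f^+_*)$. These are joined by a wave of speed $0$,
across which $f^+-f^-$ keeps a common value $w_*$ and $f^++f^-$ jumps by
$-2\delta G(w_*)$.

\begin{proposition}\label{riemann}
The Riemann problem has a unique solution of this form, and
\begin{equation}\label{convex}
f^+_*=\frac{f^+_\ell+\gamma f^-_r}{1+\gamma},\qquad
f^-_*=\frac{f^-_r+\gamma f^+_\ell}{1+\gamma},\qquad \gamma=\delta g'(s)>0,
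\end{equation}
for some $s$ between $J_b$ and the intermediate value $J_b+w_*$ of $J$.
\end{proposition}

\begin{proof}
The conditions on the wave of speed $0$ read
\[
f^+_*=f^-_r+w_*,\qquad f^-_*=f^+_\ell-w_*,\qquad
w_*+\delta G(w_*)=f^+_\ell-f^-_r .
\]
The last equation has a unique root because $G$ is continuous and increasing.
By the mean value theorem $G(w_*)=g'(s)w_*$. Hence
$w_*=(f^+_\ell-f^-_r)/(1+\gamma)$, and \eqref{convex} follows.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

Let $N$ be even, $\DX=1/N$, $x_j=j\DX$ and $t^n=n\DX$. On the cell
$(x_j,x_{j+1})$, $0\le j\le N-1$, replace $a$ by $a(x_j)$ and $f_0^\pm$ by
$f^\pm_{j,0}=f_0^\pm(x_j+)$. The jumps of the new function $a$ are
\[
\delta_j=\int_{x_{j-1}}^{x_j}k(y)\,dy\in\Bigl[\frac{k_1}N,\frac{k_2}N\Bigr],
\qquad 1\le j\le N-1 .
\]
The approximate solution solves \eqref{kinetic} exactly with these data, and
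$(\rho^\DX,J^\DX)$ is recovered from \eqref{diag}.\footnote{One may also
discretize before subtracting the stationary solution. This only replaces
$\widetilde\rho(x)$ by $\widetilde\rho(x_j)$ on each cell in \eqref{diag}, and
so changes $\rho^\DX$ by at most $2k_2|g(J_b)|\DX$.}

Explicitly, suppose that at time $t^n$ the functions $f^\pm$ equal constants
$f^\pm_{j,n}$ on the $j$-th cell. Solve the Riemann problem at each interior node
and impose $f^+=f^-$ at the two ends. Inside the cells $f^\pm$ are transported
with speed $\pm1$, so at time $t^{n+1}$ the outgoing values fill the adjacent
cells. By Proposition~\ref{riemann}, for $1\le j\le N-1$,
\begin{equation}\label{interior}
f^+_{j,n+1}=\frac{f^+_{j-1,n}+\gamma_j^nf^-_{j,n}}{1+\gamma_j^n},\qquad
f^-_{j-1,n+1}=\frac{f^-_{j,n}+\gamma_j^nf^+_{j-1,n}}{1+\gamma_j^n},
\end{equation}
with $\gamma_j^n=\delta_jg'(s_j^n)$, while
\begin{equation}\label{boundary}
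f^+_{0,n+1}=f^-_{0,n},\qquad f^-_{N-1,n+1}=f^+_{N-1,n}.
\end{equation}
We record two consequences of the construction.

\smallskip
$\bullet$ \textbf{Invariant domain.} For $t^n\le t\le t^{n+1}$, on the $j$-th
cell $f^\pm(\cdot,t)$ takes only the values $f^\pm_{j,n}$ and $f^\pm_{j,n+1}$.
Since \eqref{interior} and \eqref{boundary} are convex combinations, an interval
that contains all the values of $f^+$ and $f^-$ at time $t^n$ contains them at
all later times. In particular, if $f_0^\pm$ take values in $[m,M]$, an
admissible choice of $D_J$ for every $N$ is
\begin{equation}\label{DJ}
D_J=[J_b-(M-m),\,J_b+(M-m)].
\end{equation}

$\bullet$ \textbf{Bounds on the coefficients.} Any invariant interval $D_J$
contains the intermediate values $J_b+w_*$. It also contains $J_b$, which is the
value of $J^\DX$ next to the boundary. Hence $s_j^n\in D_J$ and
\begin{equation}\label{gamma}
\frac{d_1}N\le\gamma_j^n\le\frac{d_2}N .
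\end{equation}

\section{The iteration matrix}\label{sec:matrix}

We unfold the interval into a circle by reflection. Define a vector $F^n$,
indexed by $\Z/2N\Z$, by
\[
F^n_j=f^+_{j,n},\qquad F^n_{-1-j}=f^-_{j,n},\qquad 0\le j\le N-1,
\]
and extend the coefficients by $\gamma^n_{-j}=\gamma^n_j$ and
$\gamma^n_0=\gamma^n_N=d_1/N$. Then \eqref{gamma} holds for all $j$, and the
whole scheme is the single formula
\begin{equation}\label{scheme}
F^{n+1}_j=\frac{F^n_{j-1}+\gamma^n_jF^n_{-1-j}}{1+\gamma^n_j},
\qquad j\in\Z/2N\Z .
\end{equation}
Indeed, for $1\le j\le N-1$ the two equations \eqref{interior} are
\eqref{scheme} at the indices $j$ and $-j$. For $j=0$ and $j=N$ we have
$j-1\equiv-1-j \pmod{2N}$, so \eqref{scheme} reduces to \eqref{boundary}
\emph{whatever the value of} $\gamma_j^n$. This is why we are free to assign a
positive coefficient to the boundary nodes.

Write \eqref{scheme} as $F^{n+1}=A_nF^n$. The matrix $A_n$ depends on the
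solution, which is fixed from now on. It is stochastic: its entries are
nonnegative and its rows sum to $1$. We also introduce the stochastic matrices
$S$ (shift), $R$ (reversal) and $\Pi$ (average over a parity class):
\[
(SF)_j=F_{j-1},\qquad (RF)_j=F_{-1-j},\qquad
(\Pi F)_j=\frac1N\sum_{i\equiv j\ (\mathrm{mod}\ 2)}F_i .
\]
Inequalities between matrices are understood entry by entry.

\begin{lemma}\label{doeblin}
For every $n\ge0$, $\ A_{n+N-1}\cdots A_{n+1}A_n\ge\theta\,\Pi$.
\end{lemma}

\begin{proof}
By \eqref{gamma} and \eqref{scheme}, each factor is at least
$(1+\frac{d_2}N)^{-1}(S+\frac{d_1}NR)$. (An upper bound of the same shape is used
in \cite{AAD}.) Multiply these inequalities, use $(1+\frac{d_2}N)^N\le\ee^{d_2}$,
and keep only the terms that contain $R$ exactly once:
\[
A_{n+N-1}\cdots A_n\ \ge\ \ee^{-d_2}\Bigl(S+\frac{d_1}NR\Bigr)^N
\ \ge\ \frac{\theta}N\sum_{\ell=0}^{N-1}S^\ell RS^{N-1-\ell}.
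\]
Now $(S^\ell RS^{N-1-\ell}F)_j=F_{2\ell-j-N}$. Since $N$ is even, as $\ell$ goes
from $0$ to $N-1$ the index $2\ell-j-N$ visits exactly once each residue modulo
$2N$ with the parity of $j$. So the last sum equals $N\Pi$.
\end{proof}

\section{Long time behaviour of the approximate solutions}\label{sec:long}

It remains to check that the two averages in $\Pi F^n$ stay small.

\begin{lemma}\label{averages}
For every $n\ge0$, $\ \|\Pi F^n\|_\infty\le\frac12K_1\DX$.
\end{lemma}

\begin{proof}
From \eqref{scheme} and $\gamma^n_{-j}=\gamma^n_j$ we get
$F^{n+1}_j+F^{n+1}_{-j}=F^n_{j-1}+F^n_{-1-j}$. Summing over the $j$ of one parity
shows that a time step exchanges the even and the odd average. Thus it suffices
to take $n=0$.

Let $v_j=(\rho_0-\widetilde\rho)(x_j+)$ and $w_j=J_0(x_j+)-J_b$, so that
$f^\pm_{j,0}=\frac12(v_j\pm w_j)$. As $j$ and $-1-j$ have opposite parities, the
two averages of $F^0$ are
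\[
\frac1{2N}\sum_{j=0}^{N-1}v_j\ \pm\ \frac1{2N}\sum_{j=0}^{N-1}(-1)^jw_j .
\]
Here $\frac1N\sum v_j$ is a Riemann sum for $\int_I(\rho_0-\widetilde\rho)=0$, so
its modulus is at most $\DX\,\tv(\rho_0-\widetilde\rho)$. Pairing consecutive
terms gives $|\sum(-1)^jw_j|\le\tv J_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P=A_{n+N-1}\cdots A_n$. By Lemma~\ref{doeblin}, the matrix $P-\theta\Pi$ is
nonnegative, and its rows sum to $1-\theta$. Writing
$F^{n+N}=(P-\theta\Pi)F^n+\theta\Pi F^n$ and using Lemma~\ref{averages}, we find
\[
\|F^{n+N}\|_\infty\le(1-\theta)\|F^n\|_\infty+\tfrac\theta2K_1\DX .
\]
Since $\|F^0\|_\infty\le K_2/2$, induction on $h$ gives
\[
2\|F^{hN}\|_\infty\le K_1\DX+K_2(1-\theta)^h,\qquad h=0,1,2,\dots
\]
The vector $F^{hN}$ lists the values of $f^\pm$ at time $h$. By \eqref{diag} and
the invariant domain property, $E(t)\le2\|F^{hN}\|_\infty$ for all $t\ge h$. The
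choice $h=\lfloor t\rfloor$ proves \eqref{decay}.

To obtain \eqref{decay-AAD} we compare the rates. We claim that
\begin{equation}\label{compare}
(1-\theta)^2<C(d_1,d_2).
\end{equation}
Indeed, the function $\varphi(y)=C(d_1,y)-(1-d_1\ee^{-y})^2$ satisfies
$\varphi(d_1)=d_1\ee^{-2d_1}(2\ee^{d_1}-2-d_1)>0$ and, for $y\ge d_1$,
\[
\tfrac12\varphi'(y)\ge\ee^{-2d_1}(\ee^{2y}-1)-d_1\ee^{-y}
\ge\ee^{-d_1}(2\sinh d_1-d_1)>0 .
\]
Hence $\varphi(d_2)>0$, which is \eqref{compare}. If
$\ee^{2d_2}-2d_2<\ee^{2d_1}$, then $C(d_1,d_2)<1$ and \eqref{compare} reads
$1-\theta<\ee^{-\hat C_3}$. As $\theta<1/2$, we conclude that
$(1-\theta)^{\lfloor t\rfloor}\le2(1-\theta)^t\le2\ee^{-\hat C_3t}$, and
\eqref{decay-AAD} follows from \eqref{decay}.
\end{proof}

\end{document}
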